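# Integrable systems from contact geometry in arbitrarily high dimension and their general solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sergyeyev found two infinite families of (3+1)-dimensional systems that have Lax pairs built from contact vector fields and can be put into Cauchy–Kowalevski form. We show that they are the case $s=0$ of two families with the same properties in $2s+4$ independent variables, for every $s\ge0$. Reductions of the simplest rational member include its (3+1)-dimensional prototype and the self-dual vacuum Einstein and Yang–Mills equations.

We then solve these systems locally in the analytic category, apart from one degenerate case. Every solution comes from a nonlinear Riemann–Hilbert problem whose jumps are contact transformations, and the jumps are obtained from Cauchy data by integrating ordinary differential equations. Moreover, every solution is a uniform limit of algebraic solutions.

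**Keywords:** multidimensional integrable systems; contact Lax pairs; Riemann–Hilbert problem; algebraic solutions

**MSC 2020:** 37K10; 37K15; 53D10

## 1 Introduction

Since Liouville, calling an equation integrable has implied a procedure for solving it. For the Korteweg–de Vries equation this procedure is the inverse scattering transform [8], and the structure behind it is the Lax pair [13]. In higher dimensions, finding a Lax pair and turning it into a solution method are separate tasks.

Commuting vector fields have long been known to produce Lax pairs in arbitrary dimension [24]. Penrose's construction of self-dual metrics [18] solves one equation of this kind by nonlinear gluing, and similar Riemann–Hilbert problems govern the dispersionless KP and Whitham hierarchies [12, 23]. Manakov and Santini developed a formal inverse scattering transform for vector fields, see [14]. It was made rigorous for the Pavlov equation in [10].

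A different source of multidimensional Lax pairs, three-dimensional contact geometry, was discovered by Sergyeyev [19]. The main result, Theorem 1 of the review [22], gives two infinite families of (3+1)-dimensional systems that have contact Lax pairs and can be put into Cauchy–Kowalevski form. Further examples and hierarchies were found in [3, 17, 20, 21]. All these Lax pairs involve four independent variables. Their tractability by inverse scattering is asserted in [22] only in principle, and we know of no construction of the general solution.

We strengthen this theorem in three ways.

1. Both families extend to $2s+4$ independent variables for every $s$ (Theorem 1). We use a contact manifold of dimension $2s+3$ in which only one coordinate is spectral.
2. The general local analytic solution, and the solution of the Cauchy problem, are given by a Riemann–Hilbert problem (Theorem 2).
3. Algebraic solutions are dense among local analytic ones (Theorem 3).

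The last two results appear to be new already in (3+1) dimensions. They exclude polynomial Lax functions of equal degrees.

The gluing scheme follows the ideas of [12, 14, 18, 23], and families of Legendrian curves were used as twistor data by Bryant [6] and Merkulov [16]. The density proof adapts the Andersén–Lempert method [2, 7] to birational contact maps.

All functions below are complex analytic. Real analytic solutions are included by complexification.

## 2 Integrable systems with contact Lax pairs in $2s+4$ dimensions

Fix $s\ge0$. The independent variables are $\vec x=(x,y,z,t,q,r)$ with $q,r\in\mathbb C^s$. The unknown $\boldsymbol u(\vec x)$ has $N$ components and does not depend on the spectral variable $p$. Put

$$
\alpha=dz+p\,dx+q\cdot dr,\qquad D_i=\partial_{r_i}-q_i\partial_z,\qquad 
\langle h,k\rangle=\sum_{i=1}^s\bigl(h_{q_i}D_ik-k_{q_i}D_ih\bigr).
$$

The contact vector field with Hamiltonian $h$ is

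$$
X_h=h_p\partial_x+(ph_z-h_x)\partial_p+(h-ph_p)\partial_z+\sum_{i=1}^s\bigl(h_{q_i}D_i-D_i(h)\partial_{q_i}\bigr).
$$

It satisfies $\alpha(X_h)=h$ and $\iota_{X_h}d\alpha=h_z\alpha-dh$ at fixed $y,t$. Consequently $[X_f,X_g]=X_{\{f,g\}}$, where $\{f,g\}=X_f(g)-f_zg$.

Given Lax functions $f(p,\boldsymbol u)$ and $g(p,\boldsymbol u)$, consider the Lax pair

$$
L\chi=M\chi=0,\qquad L=\partial_y-X_f,\quad M=\partial_t-X_g. \tag{1}
$$

We have $[L,M]=X_E$ with

$$
E=f_t-g_y+f_pg_x-g_pf_x+(f-pf_p)g_z-(g-pg_p)f_z+\langle f,g\rangle. \tag{2}
$$

Thus (1) is compatible if and only if $E=0$. For $s=0$, or for $\boldsymbol u$ independent of $q$ and $r$, this is the zero-curvature equation of [19].

**Theorem 1.** *Let $s\ge0$ and $m,n\ge1$, and take either*

I. $\displaystyle f=p^{m+1}+\sum_{i=0}^m u_ip^i,\quad g=p^{n+1}+\frac nm u_mp^n+\sum_{j=0}^{n-1}v_jp^j$, *with $N=m+n+1$, or*

II. $\displaystyle f=\sum_{i=1}^m\frac{a_i}{p-u_i},\quad g=\sum_{j=1}^n\frac{b_j}{p-v_j}$, *with $N=2(m+n)$, distinct poles and nonzero residues.*

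*Then the compatibility condition of (1) is a system of $N$ first-order equations for the $N$ coefficients, in $2s+4$ independent variables. It can be put into Cauchy–Kowalevski form:*

- *in Case I with respect to $z$, under the generic condition that $\tilde f=f-pf_p-q\cdot f_q$ and $\tilde g=g-pg_p-q\cdot g_q$ are coprime;*
- *in Case II with respect to $y+t$.*

*If $N\ge2s+2$, and $m\ne n$ in Case I, the $2s+4$ coefficient matrices of the symbol are linearly independent at a generic point of the system.*

The last assertion shows that no point transformation can eliminate the derivatives in one of the variables. For $s>0$ the equations are quadratic in the first derivatives and contain $q$ explicitly. They are invariant under translations of $x,y,z,t,r$ and under $(q,z)\mapsto(q+q^0,z-q^0\cdot r)$, so any point can be moved to the origin.

We first record a geometric form of the compatibility condition. On the space of $(p,\vec x)$ let

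$$
\theta=\alpha+f\,dy+g\,dt .
$$

Call a vector $v$ *characteristic* if $\theta(v)=0$ and $\iota_vd\theta$ is proportional to $\theta$. This notion is unaffected by rescaling $\theta$.

**Proposition 1.** *We have $E=0$ if and only if $\theta$ is locally a nonzero multiple of the pullback of a one-form from a manifold of dimension $2s+3$. In that case $L$ and $M$ span the characteristic vectors. If a submanifold $T$ of codimension two is transversal to their leaves, and $\pi$ is the local projection onto $T$ along the leaves, then $\theta|_T$ is contact and*

$$
\pi^*(\theta|_T)=\rho\,\theta,\qquad \rho\neq0,\quad \rho|_T=1. \tag{3}
$$

*Proof.* The identities for $X_h$ give

$$
\theta(L)=\theta(M)=0,\qquad \iota_Ld\theta=-f_z\theta-E\,dt,\qquad \iota_Md\theta=-g_z\theta+E\,dy .
$$

Hence $\ker\theta$ is the $d\theta$-orthogonal sum of the symplectic space $\{\alpha=dy=dt=0\}$ and the plane spanned by $L,M$, and $d\theta(L,M)=-E$. The characteristic space is therefore this plane where $E=0$, and is zero elsewhere.

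For a pullback from dimension $2s+3$, the kernel of the differential of the map is nonzero and characteristic, so $E=0$. Conversely, if $E=0$, the flows of $L$ and $M$ commute and preserve $\ker\theta$, which gives (3). Finally, the part of $\ker\theta$ tangent to $T$ is complementary in $\ker\theta$ to the characteristic plane, so $\theta|_T$ is contact. $\Box$

*Proof of Theorem 1.* In Case I, $E$ is a polynomial in $p$ of degree at most $m+n+1$. Since $\deg\langle f,g\rangle\le m+n$, the coefficient of $p^{m+n+1}$ is $-m\cdot\frac nm(u_m)_z+n(u_m)_z=0$. This leaves $N$ equations.

They are affine in $\boldsymbol u_z$, with linear part $\tilde fg_z-\tilde gf_z$. If $\tilde f,\tilde g$ are coprime and this expression vanishes, then $\tilde f$ divides $f_z$. As $\deg f_z\le m<\deg\tilde f$, we get $f_z=g_z=0$. So the system can be solved for $\boldsymbol u_z$. Coprimality is generic, since it holds when $q=0$, $u_0=1$ and the other components of $\boldsymbol u$ vanish.

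In Case II, $E$ vanishes at $p=\infty$ and has poles of order at most two at the $u_i$ and $v_j$. Thus $E=0$ if and only if its principal parts vanish. With $G_i=g|_{p=u_i}$ and $K_i=a_ig_p|_{p=u_i}$, the principal part at $u_i$ gives

$$
\begin{aligned}
(u_i)_t&=(G_i)_x-u_i(G_i)_z+G_i(u_i)_z+\langle G_i,u_i\rangle,\\
(a_i)_t&=(K_i)_x-u_i(K_i)_z+2K_i(u_i)_z+G_i(a_i)_z-2a_i(G_i)_z+\langle G_i,a_i\rangle+\langle K_i,u_i\rangle .
\end{aligned}\tag{4}
$$

The equations for $(v_j)_y$ and $(b_j)_y$ follow by the interchange $(f,a,u,t)\leftrightarrow(g,b,v,y)$. No right-hand side contains derivatives in $y$ or $t$, so passing to the variables $y\pm t$ gives Cauchy–Kowalevski form.

It remains to examine the symbol. At a covector $\mu$ on $\vec x$-space it is the map

$$
(\delta f,\delta g)\mapsto\mu(M)\,\delta f-\mu(L)\,\delta g .
$$

This map is zero only if $\mu(L)=\mu(M)=0$ identically in $p$. Now

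$$
\mu(L)=\mu_y-\mu_xf_p-\mu_z(f-pf_p)-f_{\boldsymbol u}\cdot\boldsymbol c,\qquad 
\boldsymbol c=\sum_i\bigl(\mu(D_i)\,\boldsymbol u_{q_i}-\mu_{q_i}D_i\boldsymbol u\bigr),
$$

and similarly for $\mu(M)$. Suppose both vanish.

In Case I the leading coefficient gives $\mu_z=0$. The coefficients of $p^m$ in $\mu(L)$ and of $p^n$ in $\mu(M)$ then give $(m-n)\mu_x=0$. Hence $\boldsymbol c=\mu_y\boldsymbol e_1+\mu_t\boldsymbol e_2$, where $\boldsymbol e_1,\boldsymbol e_2$ are the directions of $u_0,v_0$.

In Case II, letting $p\to\infty$ gives $\mu_y=\mu_t=0$. Hence $\boldsymbol c=-\mu_x\boldsymbol e_1-\mu_z\boldsymbol e_2$, where $\boldsymbol e_1,\boldsymbol e_2$ are the independent variations of $\boldsymbol u$ that change $(f,g)$ by $(f_p,g_p)$ and $(f-pf_p,g-pg_p)$.

In both cases $\mu=0$ as soon as the $2s+2$ vectors $\boldsymbol e_1,\boldsymbol e_2,\boldsymbol u_{q_i},D_i\boldsymbol u$ are independent. For $N\ge2s+2$ this holds for generic Cauchy data. $\Box$

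Dropping the dependence on $z$ in (4) gives Cauchy–Kowalevski systems in the odd dimensions $2s+3$ as well.

**Example 1.** For $f=p^2+wp+u$ and $g=p^3+2wp^2+ap+b$ we obtain

$$
\begin{aligned}
&w_x-a_z+2u_z+2ww_z=0,\\
&2a_x-3u_x-2w_y-2ww_x-b_z+2(uw)_z+\langle w,a-2u\rangle=0,\\
&w_t-a_y+2b_x+wa_x-aw_x-4wu_x+ua_z-bw_z+\langle w,b\rangle+\langle u,a\rangle=0,\\
&u_t-b_y+wb_x-au_x+ub_z-bu_z+\langle u,b\rangle=0 .
\end{aligned}
$$

For $s=0$ this is the (3+1)-dimensional extension of the dispersionless KP equation found in [19]. The $z$-independent reduction $w=0$, $u=F_x$, $a=\frac32F_x$, $b=\frac34F_y$ is the scalar equation

$$
4F_{xt}-3F_{yy}-6F_xF_{xx}+3\sum_{i=1}^s(F_{xq_i}F_{yr_i}-F_{xr_i}F_{yq_i})=0 .
$$

**Example 2.** Take Case II with $m=n=1$. Drop the dependence on $x,z$ and put $u_1=0$, $v_1=1$, $a_1=F_y$, $b_1=F_t$. The system becomes

$$
F_{yt}=\sum_{i=1}^s(F_{yq_i}F_{tr_i}-F_{yr_i}F_{tq_i}).
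$$

For $s=1$ this is the Husain–Park form of the self-dual vacuum Einstein equations [11].

For $s=k+2$ let $q',r'$ be the last $k$ components of $q,r$. Put $F=yq_1+tq_2+r'^{\mathrm T}\Lambda q'$ with a $k\times k$ matrix $\Lambda(y,t,r_1,r_2)$. Then

$$
\Lambda_{yt}+\Lambda_{yr_2}-\Lambda_{tr_1}=[\Lambda_y,\Lambda_t].
$$

Up to a linear change of coordinates, this is the $K$-matrix form of the self-dual Yang–Mills equations [15]. Thus both classical self-dual equations and a contact system of [19] are reductions of the same four-component system.

**Example 3.** Every system of Case I with $s=0$ has explicit rational solutions. Let

$$
\psi=z+x\lambda+y\lambda^{m+1}+t\lambda^{n+1}+A(\lambda)/B(\lambda),
$$

where $B$ is monic of degree $k$ and $\deg A<k$. Impose $\psi(\lambda_j)=C_j$ for generic constants $\lambda_j,C_j$, $j=1,\dots,2k$. After multiplication by $B(\lambda_j)$ these are linear equations, which determine $A$ and $B$ rationally in $\vec x$.

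Let $\Pi=\prod_j(\lambda-\lambda_j)$, and let $\Omega_i$ be the polynomial part of $\lambda^iB^2/\Pi$. The derivatives of $\psi$ in $z,x,y,t$ vanish at the $\lambda_j$, so they equal $\Pi\Omega_i/B^2$ with $i=0,1,m+1,n+1$. Now put

$$
p=\Omega_1,\qquad f=\Omega_{m+1},\qquad g=\Omega_{n+1}.
$$

Since $\Omega_i=\lambda^i+e\lambda^{i-1}+\dots$ with the same $e$ for all $i\ge1$, these $f,g$ have form I. The form $\theta$ is proportional to $d\psi-\psi_\lambda d\lambda$, so $E=0$ by Proposition 1.

## 3 The general solution

Give $\mathbb C^{2s+3}$ the coordinates $Y=(P,\Xi,\Psi,Q,R)$ and the contact form

$$
\beta=d\Psi-\Xi\,dP+Q\cdot dR .
$$

Let $\ell$ be the $P$-axis, with points written $(P,0)$.

On the Riemann sphere with coordinate $\zeta$ take disjoint closed discs $\Delta_1,\dots,\Delta_l\subset\mathbb C$ with boundaries $\Gamma_\nu$. Let $\Delta_0\ni\infty$ be the closure of their complement. Holomorphic on a closed set will mean holomorphic near it. We set

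- in Case I: $l=1$ and $H_0(P)=z+xP+yP^{m+1}+tP^{n+1}$;
- in Case II: $l=m+n$, $H_0(P)=z+xP$, $H_\nu(P)=yP$ for $1\le\nu\le m$, and $H_\nu(P)=tP$ for $\nu>m$.

Given contact maps $\Phi_1,\dots,\Phi_l$, independent of $\vec x$, we seek maps $Y_\nu(\zeta,\vec x)$ on $\Delta_\nu$ with the following properties.

**(R0)** The vector $U_0=\bigl(P_0-\zeta,\ \Xi_0-H_0'(P_0),\ \Psi_0-H_0(P_0),\ Q_0-q,\ R_0-r\bigr)$ is holomorphic on $\Delta_0$ and vanishes at $\infty$.

**(R1)** In Case I, $U_1=Y_1$ is holomorphic on $\Delta_1$. In Case II, for $\nu\ge1$,
$$U_\nu=\bigl(1/P_\nu,\ P_\nu^2(\Xi_\nu-H_\nu'(P_\nu)),\ \Psi_\nu-H_\nu(P_\nu),\ Q_\nu,\ R_\nu\bigr)$$
is holomorphic on $\Delta_\nu$, and $1/P_\nu$ has exactly one zero there, which is simple and interior.

**(R2)** $Y_\nu=\Phi_\nu(Y_0)$ on $\Gamma_\nu$ for $\nu\ge1$.

*Scattering data* consist of univalent functions $\varphi_\nu$ on $\Delta_\nu$, with values in the sphere, and contact embeddings $\Phi_\nu$ of neighborhoods of the curves $\varphi_0(\Gamma_\nu)\subset\ell$, such that $Y_\nu=(\varphi_\nu,0)$ solves (R0)–(R2) at $\vec x=0$.

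Write $\Phi_\nu^*\beta=\kappa_\nu\beta$, and let $S_\nu$ be the $(Q,R)$-block of the Jacobian of $\Phi_\nu$. The data are *regular* if, at the points $(\varphi_0(\zeta),0)$ with $\zeta\in\Gamma_\nu$,

$$
\kappa_\nu=k_\nu/k_0,\qquad S_\nu=J_\nu J_0^{-1}, \tag{5}
$$

with $k_\nu,J_\nu$ holomorphic and invertible on $\Delta_\nu$ for $\nu=0,\dots,l$. For $s=0$ this says only that the winding numbers of the $\kappa_\nu$ add up to zero.

Regularity is preserved on composing $\Phi_\nu$ with the flow of any Hamiltonian that vanishes to third order on $\ell$. So the data contain arbitrary functions of $2s+3$ variables.

**Theorem 2.** *Consider any system of Theorem 1, with $m\neq n$ in Case I.*

(a) *For regular scattering data and small $\vec x$, problem (R0)–(R2) has a unique solution near $(\varphi_\nu,0)$, and it is holomorphic in $\vec x$. There is a unique factorization $\kappa_\nu(Y_0)=\rho_\nu/\rho_0$ with $\rho_\nu$ holomorphic and nonzero on $\Delta_\nu$ and $\rho_0=1+c/\zeta+O(\zeta^{-2})$. Put $p=\zeta-c$. Then a solution of the system is given by*

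$$
\begin{aligned}
\text{I.}\quad& f=\bigl[P_0^{m+1}/\rho_0\bigr]_+,&& g=\bigl[P_0^{n+1}/\rho_0\bigr]_+,\\
\text{II.}\quad& f=\sum_{\nu=1}^m\bigl[P_\nu/\rho_\nu\bigr]_-,&& g=\sum_{\nu=m+1}^{m+n}\bigl[P_\nu/\rho_\nu\bigr]_- ,
\end{aligned}\tag{6}
$$

*where $[\ ]_+$ is the polynomial part at $\infty$ and $[\ ]_-$ is the principal part at the pole of $P_\nu$.*

(b) *Every germ of a holomorphic solution at the origin arises in this way.*

(c) *Let holomorphic Cauchy data be given near the origin, on $\Sigma=\{z=0\}$ with $\tilde f,\tilde g$ coprime in Case I, or on $\Sigma=\{y+t=0\}$ in Case II. Then regular scattering data for the solution are obtained from the Cauchy data by integrating ordinary differential equations and inverting maps.*

*Proof of (a).* **Solvability.** Enlarge the $\Delta_\nu$ slightly to open domains bounded by circles, overlapping in thin annuli. We seek $U=(U_\nu)$ in the Banach space of bounded holomorphic functions on these domains with $U_0(\infty)=0$. Equation (R2), imposed on the annuli, is holomorphic in $U$, in $\vec x$, and in the $\Phi_\nu$ regarded as bounded holomorphic maps. We show that its linearization in $U$ at the base solution is invertible.

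Along $\ell$ a tangent vector $\delta Y$ satisfies $\beta(\delta Y)=\delta\Psi$ and $d\beta(\partial_P,\delta Y)=\delta\Xi$. Since $\Phi_\nu$ is contact and preserves $\ell$, its differential is triangular:

- it multiplies $\delta\Psi$ by $\kappa_\nu$;
- if $\delta\Psi=0$, it multiplies $\delta\Xi$ by $\kappa_\nu\varphi_0'/\varphi_\nu'$;
- if also $\delta\Xi=0$, it acts on $(\delta Q,\delta R)$ by $S_\nu$;
- if also $\delta Q=\delta R=0$, it multiplies $\delta P$ by $\varphi_\nu'/\varphi_0'$.

Take as new unknowns

$$
\delta\Psi_\nu/k_\nu,\qquad \varphi_\nu'\,\delta\Xi_\nu/k_\nu,\qquad J_\nu^{-1}(\delta Q_\nu,\delta R_\nu),\qquad \delta P_\nu/\varphi_\nu' .
$$

By (R0) and (R1) these are arbitrary bounded holomorphic functions, vanishing at $\infty$ for $\nu=0$. In Case II this uses the fact that $\varphi_\nu'/\varphi_\nu^2$ has no zeros or poles for $\nu\ge1$.

By (5), the linearized equation splits into a sequence of additive problems $w_\nu-w_0=h_\nu$, $w_0(\infty)=0$, where each right-hand side is known from the preceding steps. Each has a unique bounded solution, obtained by splitting the Laurent series of the $h_\nu$.

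The implicit function theorem now gives the solution of (R0)–(R2). In Case II, Rouché's theorem preserves the simple zero of $1/P_\nu$. We obtain a solution also for all maps near the $\Phi_\nu$, on a fixed neighborhood of $\vec x=0$ and depending continuously on those maps. The rest of the argument applies whenever the maps are contact.

**Reconstruction.** Solving the additive problem for $\log\bigl(\kappa_\nu(Y_0)k_0/k_\nu\bigr)$ gives the $\rho_\nu$, holomorphic in $\vec x$. They are unique by Liouville's theorem. The forms $Y_\nu^*\beta/\rho_\nu$ agree on the annuli and so define a single one-form $\vartheta$ in $(\zeta,\vec x)$.

At $\zeta=\infty$, (R0) gives

$$
Y_0^*\beta=dz+P_0\,dx+(\partial_yH_0)(P_0)\,dy+(\partial_tH_0)(P_0)\,dt+q\cdot dr+O(1/\zeta), \tag{7}
$$

where the remainder includes the coefficient of $d\zeta$.

In Case I, $\vartheta$ has no finite poles. In Case II, (R1) shows that $(\Xi_\nu-H_\nu')\,dP_\nu$ is holomorphic. Hence $Y_\nu^*\beta$ is a holomorphic form plus $P_\nu\,dy$ for $\nu\le m$, or plus $P_\nu\,dt$ for $\nu>m$.

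Liouville's theorem, applied to each coefficient, yields

$$
\vartheta=dz+(\zeta-c)\,dx+q\cdot dr+f\,dy+g\,dt
$$

with $f,g$ as in (6). In Case II these have the required form. In Case I they do because

$$
[P_0^{j+1}/\rho_0]_+=\zeta^{j+1}-c\zeta^j+\dots=p^{j+1}+jc\,p^j+\dots\qquad(j=m,n).
$$

Thus $\vartheta=\theta$, and $E=0$ by Proposition 1.

*Proof of (b).* Given a solution, we construct maps $Y_\nu$ that are constant on the leaves, obey (R0) and (R1), and satisfy $Y_\nu^*\beta=\rho_\nu\theta$ with $\rho_\nu$ holomorphic and nonzero. A hat denotes composition with the projection onto the transversal in use.

**Step 1: away from the poles.** The submanifold $T=\{y=t=0\}$ is transversal to the leaves, and $\theta|_T=\alpha$. By (3), the map

$$
Y=(\hat p,\ \hat x,\ \hat z+\hat p\hat x,\ \hat q,\ \hat r) \tag{8}
$$

pulls $\beta$ back to a nonzero multiple of $\theta$. In Case I we take it as $Y_1$, on a large disc.

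In Case II we take it as $Y_0$, outside small discs centered at the poles of $f$ and $g$ at $\vec x=0$. As $p\to\infty$, the fields $X_f,X_g$ send $p$ to $O(1)$, $x$ to $O(p^{-2})$, and $z,q,r$ to $O(p^{-1})$. They are therefore holomorphic at $p=\infty$, and

$$
\hat p=p+c(\vec x)+O(p^{-1}),\qquad \hat x=x+O(p^{-2}),\qquad(\hat z,\hat q,\hat r)=(z,q,r)+O(p^{-1}).
$$

This gives (R0) with $\zeta=p+c$.

**Step 2: the poles in Case II.** Near $p=u_i$ put $h=f-g$ and $\varepsilon=1/h$. Choose the disc so small that $\varepsilon$ is a coordinate on it. The fields $M$ and $V=\varepsilon^2(L-M)$ are holomorphic there.

The equation $E=0$ reads $M(f)=g_y-g_zf$, so $M(\varepsilon)=O(\varepsilon)$. Also $(L-M)(h)=h_y-h_t-hh_z$, so $V(\varepsilon)=O(\varepsilon^2)$. Finally,

$$
M(y)=0,\quad V(y)=\varepsilon^2,\quad M(y+t)=1,\quad V(y+t)=0,\quad V(x)=\varepsilon_p\ne0 .
$$

Hence the foliation extends across $\varepsilon=0$, is tangent to this hypersurface, and is transversal to $T_i=\{x=y+t=0\}$. Integrating along the leaves shows that $\hat\varepsilon/\varepsilon$ is holomorphic and nonzero, and that $\hat y=y+O(\varepsilon^2)$.

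Since $\theta|_{T_i}=dz+h\,dy+q\cdot dr$, we put

$$
Y_i=(\hat h,\ \hat y,\ \hat z+\hat h\hat y,\ \hat q,\ \hat r).
$$

This map satisfies (R1) and $Y_i^*\beta=\rho_i\theta$. The forms $\hat\varepsilon\,Y_i^*\beta$ and $\varepsilon\theta$ are holomorphic and nowhere zero, so $\rho_i$ is holomorphic and nonzero at the pole too. At $v_j$ we interchange $(f,y)$ and $(g,t)$.

**Step 3: infinity in Case I.** Since $m\ne n$, we can define $\lambda\sim p$ and $\varrho$ by $\lambda^{n-m}=g/f$ and $\varrho=\lambda^{m+1}/f$. With $c=u_m/m$ we have

$$
\lambda=p+c+O(p^{-1}),\qquad \varrho=1+c/p+O(p^{-2}).
$$

Use $\varepsilon=1/\lambda$ and $\vec x$ as coordinates. Then

$$
\Theta:=\varrho\,\theta=\lambda^{m+1}dy+\lambda^{n+1}dt+\lambda\,dx+dz+q\cdot dr+\varepsilon\omega,
$$

where $\omega$ is a combination of $dx,dz,dr_i$ with coefficients holomorphic at $\varepsilon=0$. In the coframe $d\lambda/\lambda,\ d\vec x$, the coefficients of $d(\varepsilon\omega)$ are $O(\varepsilon)$.

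Let $v$ be characteristic, so that $\Theta(v)=0$ and $\iota_vd\Theta=\sigma\Theta$. Put $A=\lambda^mv(y)$, $B=\lambda^nv(t)$ and $C=v(\lambda)/\lambda$. The first equation, together with the $d\lambda,dy,dt,dq,dr$ components of the second, gives

$$
\begin{gathered}
A+B+v(x)+\varepsilon\bigl(v(z)+q\cdot v(r)\bigr)=O(\varepsilon^2),\\
(m+1)A+(n+1)B+v(x)=O(\varepsilon^2),\\
(m+1)C-\sigma=O(\varepsilon^{m+2}),\qquad (n+1)C-\sigma=O(\varepsilon^{n+2}),\\
v(r)=O(\varepsilon),\qquad v(q)-\sigma q=O(\varepsilon).
\end{gathered}\tag{9}
$$

Here $O(\varepsilon^j)$ stands for $\varepsilon^j$ times a linear form, with holomorphic coefficients, in $v(x),v(z),A,B,C,\sigma,v(q),v(r)$.

As $m\ne n$, (9) is a nonsingular linear system for $A,B,C,\sigma,v(q),v(r)$ near $\varepsilon=0$. So a characteristic vector is determined by $v(x)$ and $v(z)$. These can be prescribed freely, because the characteristic space has dimension two.

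For constant $v(x),v(z)$, the solution of (9) is holomorphic at $\varepsilon=0$, with $C,\sigma=O(\varepsilon^3)$ and $v(q),v(r)=O(\varepsilon)$. Thus the foliation extends across $\varepsilon=0$, is tangent to it, and is transversal to $T_\infty=\{x=z=0\}$.

On $T_\infty$ the map $\bigl(\lambda,H_0'(\lambda),H_0(\lambda),\varrho q,r\bigr)$ pulls $\beta$ back to $\Theta$. Let $Y_0$ be its extension that is constant on the leaves. Integration along the leaves gives

$$
P_0=\lambda\bigl(1+O(\varepsilon^3)\bigr),\qquad Q_0=q+O(\varepsilon),\qquad R_0=r+O(\varepsilon).
$$

The functions $\Psi_0-H_0(P_0)$ and $\Xi_0-H_0'(P_0)$ vanish on $T_\infty$. Since $v(Y_0)=0$, (9) gives

$$
\begin{aligned}
-v\bigl(\Psi_0-H_0(P_0)\bigr)&=v(z)+\lambda\bigl(v(x)+A+B\bigr)+O(\varepsilon^2)=O(\varepsilon),\\
-v\bigl(\Xi_0-H_0'(P_0)\bigr)&=v(x)+(m+1)A+(n+1)B+O(\varepsilon^3)=O(\varepsilon^2).
\end{aligned}
$$

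Hence (R0) holds with $\zeta=p+c$.

**Step 4: the data.** At $\vec x=0$ each $Y_\nu$ has the form $(\varphi_\nu,0)$ with $\varphi_\nu$ univalent, provided the disc in Case I is large enough. Restricted to $T$ near $\Gamma_\nu$, both $Y_0$ and $Y_\nu$ pull $\beta$ back to a contact form. They are therefore locally biholomorphic there, and they are embeddings near the curve.

Set $\Phi_\nu=Y_\nu\circ(Y_0|_T)^{-1}$. Then (R2) holds, because both maps are constant on the leaves. Moreover $\kappa_\nu(Y_0)=\rho_\nu/\rho_0$, and $\rho_0(\infty)=1$ by (7).

To verify (5), put $k_\nu=\rho_\nu$ and $J_\nu=\partial(Q_\nu,R_\nu)/\partial(q,r)$, both at $\vec x=0$. There the vectors $\partial_{q_i},\partial_{r_i}$ are annihilated by $\theta$ and by $\iota_{\partial_p}d\theta$. Their images under $Y_\nu$ thus have $\delta\Psi=\delta\Xi=0$.

It follows that $J_\nu=S_\nu J_0$, and that $J_\nu$ pulls $\sum dQ_i\wedge dR_i$ back to $k_\nu\sum dq_i\wedge dr_i$. So $\det J_\nu=k_\nu^s\neq0$, and the data are regular. By the uniqueness in (a), they reproduce the given solution.

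*Proof of (c).* A solution exists by Theorem 1 and the Cauchy–Kowalevski theorem. Its leaves meet $\Sigma$ in the integral curves of

$$
W=\tilde gL-\tilde fM\quad\text{(Case I)},\qquad W=L-M\quad\text{(Case II)}.
$$

The system expresses the normal derivatives of $\boldsymbol u$ through the Cauchy data, so $W$ is known on $\Sigma$.

In Case II all the transversals used above lie in $\Sigma$. Hence the projections between them, and with them the $\Phi_\nu$, are found by integrating $W$.

In Case I, $T_\infty$ lies in $\Sigma$, but $T$ must be replaced. Choose polynomials $a(p),b(p)$ with $a\tilde g-b\tilde f=1$ at $\vec x=0$, and let

$$
T'=\{z=0,\ a(p)y+b(p)t=0\}.
$$

At $\vec x=0$ we have $W(ay+bt)=1$ and $(L(z),M(z))\neq0$, so $T'$ is transversal to the leaves.

We need a Darboux chart for $\theta|_{T'}$ along the disc $\vec x=0$, cf. [1]. Holomorphic bundles over a disc are trivial. We can therefore complete $\partial_p,\partial_{q_i},\partial_{r_i}$ to a symplectic frame of $\ker\theta|_{T'}$ along the disc, and add a vector on which $\theta=1$. In coordinates adapted to this frame, at the points of the disc we have $\theta=\beta$, and $d\theta=d\beta$ on $\ker\beta$.

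The forms $\beta+\tau(\theta-\beta)$, $0\le\tau\le1$, are then contact near the disc. The vector field of Gray's stability argument [9, §2.2] is holomorphic and vanishes on the disc, so its flow exists nearby up to $\tau=1$. This flow gives a contact chart sending $(p,0)$ to $(p,0)$.

Extend this chart along the leaves and use it in place of (8). Step 4 applies with $T'$ in place of $T$, and $\Phi_1$ is now found within $\Sigma$ by integrating $W$ and Gray's field. $\Box$

When the jumps are birational, the Riemann–Hilbert problem becomes algebraic. Such jumps suffice to approximate every solution.

**Theorem 3.** *For any system of Theorem 1, with $m\ne n$ in Case I, every holomorphic solution is, on some neighborhood of any given point, a uniform limit of holomorphic solutions whose components are algebraic functions of $\vec x$.*

Call a contact embedding defined near a Jordan curve $\gamma\subset\ell$ *approximable* if, on some neighborhood of $\gamma$, it is a uniform limit of birational contact maps of $\mathbb C^{2s+3}$ that are holomorphic there.

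**Proposition 2.** *Let $\Phi^\tau$, $0\le\tau\le1$, be a smooth family of holomorphic contact embeddings of a neighborhood of $\gamma$, with $\Phi^\tau(\gamma)\subset\ell$. If $\Phi^0$ is approximable, so is $\Phi^1$.*

*Proof.* Approximability is preserved by composition, since neighborhoods may be shrunk. By compactness it suffices to treat $\Phi^{\tau'}\circ(\Phi^\tau)^{-1}$ for $\tau,\tau'$ near a fixed $\tau_0$. This map is the flow of a time-dependent contact Hamiltonian that is holomorphic on a fixed domain $\Omega=\mathcal A\times\mathcal B$. Here $\mathcal A\subset\mathbb C$ is a neighborhood of $\Phi^{\tau_0}(\gamma)$ and $\mathcal B$ is a polydisc centered at $0$.

Call a Hamiltonian *elementary* on $\Omega'\Subset\Omega$ if its vector field is the initial velocity of a family $b_\epsilon$ of birational contact maps, with $b_0=\mathrm{id}$, holomorphic near $\{0\}\times\Omega'$. Let $\mathfrak g$ consist of the holomorphic functions on $\Omega$ that are uniform limits of elementary ones on every $\Omega'\Subset\Omega$.

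Composing families and rescaling $\epsilon$ gives linear combinations. Conjugating one family by the members of another, and taking a difference quotient, gives brackets. So $\mathfrak g$ is a closed Lie algebra. We claim that it contains every holomorphic function on $\Omega$.

Write $(\xi_0,\dots,\xi_s)=(P,R)$ and $(\eta_0,\dots,\eta_s)=(\Xi,-Q)$, so that $\beta=d\Psi-\eta\cdot d\xi$. The bracket is

$$
[h,k]=-h_\eta\cdot k_\xi+(h-\eta\cdot h_\eta)k_\Psi+(h_\xi+\eta h_\Psi)\cdot k_\eta-h_\Psi k .
$$

Let $\mathcal R$ be the ring of polynomials in $R$ whose coefficients are rational in $P$ with no poles in $\mathcal A$. The Hamiltonians $a\in\mathcal R$, $\eta_0^j$, and $\xi_0\eta_i$ with $i\ge1$ generate shears. The Hamiltonian $\Psi^2$ generates

$$
(\Psi,\eta)\mapsto\bigl(\Psi/(1-\epsilon\Psi),\ \eta/(1-\epsilon\Psi)^2\bigr).
$$

All of these lie in $\mathfrak g$. For $a,b\in\mathcal R$ and a multi-index $I$ we have

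$$
\begin{aligned}
[a,[b,\eta_0^{j+2}]]&=(j+2)(j+1)\,a_Pb_P\,\eta_0^j,\\
[\xi_0\eta_i,\ a\eta^I]&=-\xi_0a_{\xi_i}\eta^I+I_0\,a\,\eta^I\eta_i/\eta_0,\\
[\Psi^2,\ a\Psi^j\eta^I]&=(j+2|I|-2)\,a\Psi^{j+1}\eta^I,\\
[\xi_i,k]&=\xi_ik_\Psi+k_{\eta_i}.
\end{aligned}
$$

The products $a_Pb_P$ span $\mathcal R$, by partial fractions and the identity $(P-w)^{-1}=(P-w)^{-2}(P-w)$. So the first formula puts every $a\eta_0^j$ in $\mathfrak g$. The second then gives every $a\eta^I$. The third gives every $a\Psi^j\eta^I$ with $|I|\ge2$, and the fourth removes this restriction. These monomials span a dense subspace by Taylor's and Runge's theorems, which proves the claim.

Now approximate the time-dependent Hamiltonian by one that is elementary and piecewise constant in time. The time-$\epsilon$ flow of an elementary Hamiltonian is the limit of the iterates $(b_{\epsilon/j})^j$ as $j\to\infty$, by convergence of Euler's method. These iterates are birational. $\Box$

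*Proof of Theorem 3.* Move the point to the origin and take the data constructed in Theorem 2(b).

**The jumps are approximable.** Let $\Phi$ be one of the jumps. Let $\varphi(P)$ be its restriction to $\ell$, and let $\kappa(P)$ and $S(P)$ be its multiplier and its $(Q,R)$-block along $\ell$. All the projections in Steps 1–3 fix the set $x=y=z=t=0$ pointwise. From the formulas there we read off that $S=\operatorname{diag}(\kappa\mathbf 1_s,\mathbf 1_s)$, and that:

- in Case I, $\varphi$ is the inverse of $\lambda|_{\vec x=0}$ and $\kappa=1/\varrho$, so $\varphi=P+O(1)$ and $\kappa(\infty)=1$;
- in Case II, $\kappa=1$ and $\varphi=\pm(f-g)|_{\vec x=0}$, which has a simple pole at the center $w$ of the disc.

The dilations $\delta_\tau(Y)=(P,\tau^2\Xi,\tau^2\Psi,\tau Q,\tau R)$ are contact. The map $\Phi$ preserves $\ell$, and by the triangular form of $d\Phi$ its $\Xi$ and $\Psi$ components have no terms linear in $Q,R$ along $\ell$. Hence $\delta_\tau^{-1}\Phi\,\delta_\tau$ extends holomorphically to $\tau=0$.

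The limit preserves $\ell$, has multiplier $\kappa(P)$, and sends $(P,Q,R)$ to $(\varphi,\kappa Q,R)$. These properties determine it:

$$
(P,\Xi,\Psi,Q,R)\mapsto\Bigl(\varphi,\ \frac{\kappa\Xi+\kappa'\Psi}{\varphi'},\ \kappa\Psi,\ \kappa Q,\ R\Bigr). \tag{10}
$$

Next deform $\varphi$ and $\kappa$ in (10). In Case I, with the disc taken large enough, use $\tau\varphi(P/\tau)$ and $\kappa(P/\tau)$. At $\tau=0$ this gives the identity. In Case II use $\tau\varphi(w+\tau(P-w))$. At $\tau=0$ this is a Möbius function, for which (10) is birational.

All the maps in these deformations are locally biholomorphic and send the curve injectively into $\ell$, so they are embeddings near it. Two applications of Proposition 2 show that $\Phi$ is approximable.

By the proof of Theorem 2(a), birational jumps converging to the $\Phi_\nu$ give solutions on a fixed polydisc that converge uniformly to the given solution.

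**Birational jumps give algebraic solutions.** Each approximating jump $\Phi_\nu$ is locally biholomorphic near the curve, so its rational inverse is regular along $Y_\nu(\Gamma_\nu)$. Thus $Y_0=\Phi_\nu^{-1}(Y_\nu)$ continues meromorphically into every disc. Hence $Y_0$, and then every $U_\nu$, is rational in $\zeta$.

The degrees are bounded independently of $\vec x$. Indeed, by Kronecker's criterion a degree bound for $U_0$ is expressed by the vanishing of Hankel determinants of its coefficients at $\infty$, and these are holomorphic in $\vec x$. By Baire's theorem one such bound holds on an open set, and therefore on the whole polydisc.

Let $\delta$ be the radius of the ball, about the base solution, in which the implicit function theorem gives uniqueness. For a small enough fixed polydisc and close enough jumps, $U(\vec x)$ lies within $\delta/4$ of the center. Then $U(\vec x)$ is the only collection of rational functions of the given bounded degrees that satisfies (R2) and $U_0(\infty)=0$ and lies within $\delta/2$ of the rational collection $U(0)$.

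The norms are suprema over domains bounded by circles, so these are first-order conditions over the reals. By the Tarski–Seidenberg theorem [4], $U$ is a semialgebraic function of $(\zeta,\vec x)$. So are $p,f,g$, which are ratios of coefficients of $Y_0^*\beta$, and hence so is $\boldsymbol u$.

For real $\vec x$, the real and imaginary parts of each component of $\boldsymbol u$ are analytic and semialgebraic, and therefore algebraic [4, Chapter 8]. The resulting polynomial relation for that component extends to complex $\vec x$ by the identity theorem. $\Box$

## 4 Outlook

The two families of [19, 22] exist in every even dimension from four on. Apart from Case I with $m=n$, we have reduced their local analytic Cauchy problem to ordinary differential equations and a Riemann–Hilbert problem, and shown that algebraic solutions are dense.

The proof of Theorem 2(a) is unchanged if finitely many terms $t_jP^{j+1}$ are added to $H_0$ in Case I. So every solution with $m\neq n$ extends locally to a simultaneous solution of any finite set of these commuting flows. For the algebraic theory of related hierarchies see [3, 5].

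Our results are local and analytic, and we leave the following questions open.

- Can Theorems 2 and 3 be extended to Case I with $m=n$, where (6) produces only solutions with $f=g$, and to the algebraic Lax pair of [21]?
- Which real scattering data give globally defined real solutions?
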